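\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Dic}{\operatorname{Dic}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\WE}{W(\mathsf{E}_6)}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sC}{\mathsf{C}}

\begin{document}

\title[Groups acting on cubic surfaces: a short proof]{A Short Proof of the Classification of Groups \\ Acting on Cubic Surfaces in Characteristic Zero}
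\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of J.~M.~Smith's classification of the groups acting on smooth cubic surfaces over a field of characteristic zero. The main step applies Sylow's theorem to a single Galois element, and reduces the study of forms of the Fermat surface to four centralizers.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a new proof of the theorem of J.~M.~Smith \cite{Smi24} that describes which groups act on smooth cubic surfaces over a given field of characteristic zero.

Over an algebraically closed field of characteristic zero, the problem was studied by B.~Segre \cite{Seg42}, among others, and settled by T.~Hosoh \cite{Hos97}. Computer-free treatments were given by I.~Dolgachev \cite{Dol12} and, in every characteristic, by Dolgachev and A.~Duncan \cite{DD19}. Over other fields, E.~Yasinsky \cite{Yas22} studied real surfaces, C.~Shramov \cite{Shr20} studied surfaces without rational points, and A.~Vikulova \cite{Vik25} found the largest automorphism group over each field.

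The automorphisms of a smooth cubic surface $X$ over $k$ permute its 27 geometric lines faithfully, so $\Aut(X)$ defines a conjugacy class of subgroups of the Weyl group $\WE$. A subgroup of $\WE$ \emph{acts} on $X$ if it lies in a member of this class. Write $\mathcal{P}_{3,k}$ for the set of conjugacy classes of subgroups that act on at least one smooth cubic surface over $k$, ordered by inclusion. Let $\epsilon_n$ be a primitive $n$th root of unity. The classes named below are defined in Section~\ref{sec:geometric}.

\begin{thm}[{Smith \cite[Theorem 1.1]{Smi24}}]
\label{thm:main}
Let $k$ be a field of characteristic zero. Every maximal element of $\mathcal{P}_{3,k}$ occurs in the following table. A group in the table belongs to $\mathcal{P}_{3,k}$ exactly when $k$ satisfies the condition in its row, and it then acts on the smooth surface in that row.
\begin{center}
\begin{tabular}{|c|c|c|c|}
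\hline
\textbf{Name} & \textbf{Structure} & \textbf{Condition on} $k$ & \textbf{Surface} \\ \hline
$5\sA$ & $S_5$ & none & \eqref{eq:clebsch} \\ \hline
$3\sC$ & $C_3^3 \rtimes S_4$ & $\epsilon_3 \in k$ & \eqref{eq:fermat} \\ \hline
$12\sA$ & $\mathcal{H}_3(3) \rtimes C_4$ & $\epsilon_{12} \in k$ & \eqref{eq:12A} \\ \hline
$8\sA$ & $C_8$ & $\epsilon_8 \in k$ & \eqref{eq:8A} \\ \hline
$4\sA$ & $C_4$ & $i \in k$ & \eqref{eq:8A} \\ \hline
$3\sC_1$ & $C_3^2 \rtimes D_8$ & none & \eqref{eq:3C1} \\ \hline
$3\sC_2$ & $\Dic_{12}$ & $x^2+y^2=-3$ is solvable in $k$ & \eqref{eq:3C2} \\ \hline
\end{tabular}
\end{center}
Each of the seven groups is maximal in $\mathcal{P}_{3,k}$ for a suitable $k$.
\end{thm}

Like Smith, we start from the classification over $\bar k$, and we use no other classification result. He proceeds by going through the subgroups of the four maximal geometric groups. This takes the tables of conjugacy classes and power maps of $\WE$, rational canonical forms, an enumeration of subgroups of $C_3^3\rtimes S_4$ resting on a vanishing theorem for $H^1$, twisting by Galois cocycles, and the criterion for embedding a quadratic extension in a cyclic quartic one.

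We need none of these, because we bound the full group $\Aut(X)$ of a given surface. The essential case is a form $X$ of the Fermat surface over a field without $\epsilon_3$. There $\Aut(X)$ commutes with a Galois element that moves $\epsilon_3$, and hence with an odd power of it whose order, as an operator on the lines, is a power of $2$. Sylow's theorem leaves four possibilities for this power, one for each class of elements of $2$-power order in $S_4$. The groups $3\sC_1$ and $3\sC_2$ are the centralizers attached to a double transposition and a $4$-cycle. The other surfaces are handled by computing three traces.

\begin{remark}
Several ingredients have precedents. The equations and the names of the groups are those of \cite{DD19, Smi24}, and the centralizers giving $3\sC_1$ and $3\sC_2$ are implicit in the twists of \cite[Remark 3.7, Proposition 3.9]{Smi24}. For $k=\mathbb{R}$, where the Galois element is already an involution, three of our four cases are the real forms of the Fermat surface described in \cite{Yas22}. Shramov bounds $\Aut(X)$ by the centralizer of one Galois element of $3$-power order in \cite[Lemma 5.3]{Shr20}. Roots of unity are extracted from eigenvalues in \cite[Lemma 4.2]{Ser09} and \cite[Lemma 3.1]{Smi24}, and the rescaling in Lemma~\ref{lem:lift} is close to one in \cite[Section 2]{Vik25}. What we add is the Sylow reduction, Lemma~\ref{lem:sylow}, and the shorter route to the theorem that it opens. Smith's separate theorem on rationality \cite[Theorem 1.2]{Smi24} is not treated here.
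\end{remark}

Section 2 recalls the classification over $\bar k$ and proves two general lemmas. Section 3 contains the proof of Theorem~\ref{thm:main}.

\section{Preliminaries}

Throughout, $k$ has characteristic zero and $\overline{X}=X\times_k\bar k$. Cubic surfaces are anticanonically embedded, so $\Aut(X)\subset\PGL_4(k)$. We put $\omega=\epsilon_3$, $\epsilon=\epsilon_8$ and $i=\epsilon^2$.

\subsection{Group theoretic notation}
We write $C_n$, $D_n$ and $\Dic_n$ for the cyclic, dihedral and dicyclic groups of order $n$, and $\mathcal{H}_3(3)$ for the Heisenberg group of order $27$. The symbol $S_4$ always means the group of matrices permuting the coordinates $x_0,\dots,x_3$. We abbreviate $\diag(\omega^{n_0},\dots,\omega^{n_3})$ to $[n_0,n_1,n_2,n_3]$. If $G$ acts on a smooth cubic surface and $T$ is a class of subgroups of $\WE$, then $G\le T$ means that the image of $G$ lies in a member of $T$.

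\subsection{Automorphisms over algebraically closed fields}
\label{sec:geometric}
The classes $5\sA$, $3\sC$, $12\sA$ and $8\sA$ are those of the geometric automorphism groups of the following smooth surfaces, in this order:
\begin{gather}
\textstyle\sum_{j\ne l}x_j^2x_l+2\sum_{j<l<m}x_jx_lx_m=0, \label{eq:clebsch}\\
x_0^3+x_1^3+x_2^3+x_3^3=0, \label{eq:fermat}\\
x_0^3+x_1^3+x_2^3+x_3^3+3(\sqrt3-1)x_0x_1x_2=0, \label{eq:12A}\\
x_0^3+x_0x_3^2-x_1x_2^2+x_1^2x_3=0. \label{eq:8A}
\end{gather}
Each of these groups is represented by a group of matrices that fixes the cubic form and contains no scalar other than $1$.

\begin{itemize}
\item For the Clebsch surface \eqref{eq:clebsch} it is $S_5$, permuting $x_0,\dots,x_3$ and $-(x_0+\dots+x_3)$.

\item For the Fermat surface \eqref{eq:fermat} it is $A=N\rtimes S_4$, where $N\cong C_3^3$ consists of the $[n_0,n_1,n_2,n_3]$ with $\sum n_j\equiv0\pmod 3$.

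\item For \eqref{eq:12A} it is $H\rtimes\langle f\rangle$. Here $H\cong\mathcal{H}_3(3)$ is generated by $[0,1,2,0]$ and the permutation $(012)$, and its center $Z$ is generated by $z=[1,1,1,0]$. The matrix $f$ fixes $x_3$ and acts on $x_0,x_1,x_2$ by $\frac1{\sqrt3}(\omega^{jl})_{0\le j,l\le2}$. Its square is the transposition $(12)$, which acts as $-1$ on $H/Z\cong\mathbb{F}_3^2$.

\item For \eqref{eq:8A} it is generated by $d=\diag(1,\epsilon^6,\epsilon,\epsilon^4)$.
\end{itemize}
The class $4\sA$ is that of the subgroup generated by $d^2=\diag(1,-1,i,1)$. The classes $3\sC_1$ and $3\sC_2$ are those of the subgroups
\begin{equation}
\label{eq:subgroups}
\langle[1,2,0,0],[0,0,1,2]\rangle\rtimes\langle(01),(02)(13)\rangle
\qquad\text{and}\qquad
\langle[1,2,1,2]\rangle\rtimes\langle(0123)\rangle
\end{equation}
of $A$. We quote the geometric classification in the following form.

\begin{thm}[{\cite[Table 9.6]{Dol12}, \cite[Theorem 1.1, Figure 1, Table 8]{DD19}}]
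\label{thm:geometric}
Let $Y$ be a smooth cubic surface over $\bar k$. Then either
\begin{itemize}
\item[(a)] $\Aut(Y)\le5\sA$,
\end{itemize}
or, in suitable coordinates, $\Aut(Y)$ is represented by one of the following groups of matrices, which fixes the cubic form defining $Y$:
\begin{itemize}
\item[(b)] $\langle d^2\rangle$ or $\langle d\rangle$;
\item[(c)] $H\rtimes\langle f^2\rangle$ or $H\rtimes\langle f\rangle$;
\item[(d)] $A$, in which case $Y$ is the Fermat surface.
\end{itemize}
\end{thm}

In the notation of \cite{DD19}, case (a) collects the strata 1A, 2A, 2B, 3D, 4B, 6E and 5A. Case (b) is 4A and 8A, case (c) is 3A and 12A, and case (d) is 3C.

\subsection{Matrix groups and cubic forms}
A standard specialization argument lets us recognize classes in $\WE$ from matrices.

\begin{lem}
\label{lem:pencil}
Let $G\subset\GL_4(\bar k)$ be a finite group fixing a nonsingular cubic form. The class of its image in $\WE$ does not depend on the form. It therefore depends only on the conjugacy class of $G$ in $\GL_4(\bar k)$.
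\end{lem}
\begin{proof}
Let $F_0,F_1$ be two such forms, and let $U\subset\mathbb{A}^1$ be the open set where $(1-t)F_0+tF_1$ is nonsingular. The ordered sextuples of skew lines on these surfaces form an \'etale $\WE$-torsor $\widetilde U\to U$, on which $G$ acts commuting with $\WE$. For $m\in\widetilde U$, the rule $g\cdot m=m\cdot\rho_m(g)$ defines the homomorphism $\rho_m\colon G\to\WE$ that describes the action on lines. It is locally constant in $m$. Since $U$ is connected, every component of $\widetilde U$ contains points over both $0$ and $1$.
\end{proof}

We record three consequences.
\begin{itemize}
\item[(P1)] If $G$ is conjugate to a subgroup of $S_4$, then $G\le5\sA$. This applies to every $2$-subgroup of $A$, by Sylow's theorem, since $S_4$ has odd index in $A$.
\item[(P2)] $H\rtimes\langle f^2\rangle\le3\sC$, since this group fixes the Fermat form.
\item[(P3)] Every subgroup of order $4$ of $H\rtimes\langle f\rangle$ is conjugate to $\langle d^2\rangle$ in $\GL_4(\bar k)$, and so has class $4\sA$. Indeed, it is conjugate to the Sylow subgroup $\langle f\rangle$. As $f^2$ is a transposition and $\tr f=1\pm i$, the eigenvalues of $f$ are $1,1,-1,\pm i$.
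\end{itemize}

\begin{lem}
\label{lem:lift}
Let $X$ be a smooth cubic surface over $k$. Suppose that, in some coordinates over $\bar k$, the group $\Aut(X)$ is represented by a group $G$ of matrices fixing the cubic form. Then the matrices $g/\det g$, for $g\in G$, are simultaneously conjugate into $\GL_4(k)$. In particular $\tr g/\det g\in k$.
\end{lem}
\begin{proof}
Return to coordinates in which $X$ is given by a form $F$ over $k$. Each $g\in G$ becomes $\lambda M$ with $\lambda\in\bar k^\times$ and $M\in\GL_4(k)$. From $F=\lambda^3\,F\circ M$ we get $\lambda^3\in k$. Hence $g/\det g=\lambda^{-3}M/\det M$ has entries in $k$.
\end{proof}

For $g=z,\ d^2,\ d$ the number $\tr g/\det g$ equals $1+3\omega$, $\ i-1$, $\ \epsilon^3-i$ respectively. In the situation of the lemma, it follows that
\begin{equation}
\label{eq:roots}
\text{if $G$ contains a conjugate of $z$, $d^2$ or $d$, then $k$ contains $\omega$, $i$ or $\epsilon$ respectively.}
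\end{equation}
For the last implication, apply the second one first.

\section{The Classification}

Call a group in the table of Theorem~\ref{thm:main} \emph{admissible} if $k$ satisfies the condition in its row. We show that every $\Aut(X)$ lies in an admissible group, and that every admissible group acts.

\subsection{Subgroups of \texorpdfstring{$5\sA$, $8\sA$, and $12\sA$}{5A, 8A, and 12A}}

\begin{prop}
\label{prop:nonfermat}
If $\overline X$ is not the Fermat surface, then $\Aut(X)\le T$ for some admissible $T$.
\end{prop}
\begin{proof}
Apply Theorem~\ref{thm:geometric} to $\overline X$. Case (a) is clear. In the other cases, view $G=\Aut(X)$ inside the given matrix group.

In case (b), if $G$ has order $8$ or $4$, then it is $8\sA$ or $4\sA$ and is admissible by \eqref{eq:roots}. Otherwise $G\subset\langle d^4\rangle$. Since $d^4$ is conjugate to a transposition, $G\le5\sA$ by (P1).

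Consider case (c). If $4$ divides $|G|$, then $i\in k$ by (P3) and \eqref{eq:roots}. If not, then $G\subset H\rtimes\langle f^2\rangle$. When $\omega\in k$, this puts $G$ in the admissible group $12\sA$ or, by (P2), in the admissible group $3\sC$.

Now let $\omega\notin k$. Then $G\cap Z=1$ by \eqref{eq:roots}. Hence $|G\cap H|\le3$, since otherwise $H=(G\cap H)\times Z$ would be abelian. Suppose that $4$ divides $|G|$. An element of order $4$ in $G$ acts on $H/Z\cong\mathbb{F}_3^2$ with square $-1$, so it preserves no line. Thus $G\cap H=1$, and $G$ is the admissible group $4\sA$.

Suppose finally that $G\subset H\rtimes\langle f^2\rangle$. As $f^2$ inverts $H/Z$, the group $G$ is isomorphic to a subgroup of $S_3$. Its elements of order $3$ lie in $H\setminus Z$ and so have trace $1$. Its involutions are conjugate to $f^2$ and so have trace $2$. These are the traces of the corresponding permutations in $S_3\subset S_4$. Since characters determine representations, $G$ is conjugate to a subgroup of $S_4$, and $G\le5\sA$ by (P1).
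\end{proof}

\subsection{Subgroups of \texorpdfstring{$3\sC$}{3C}}
Let $\tau$ be the automorphism of $\Q(\omega)$ with $\omega\mapsto\omega^2$. Acting on matrix entries, it inverts $N$ and fixes $S_4$. Form the group
\[
\widehat A=A\rtimes\langle\tau\rangle=N\rtimes(S_4\times\langle\tau\rangle).
\]
For $\sigma\in S_4$, let $A_\sigma$ be the centralizer of $\sigma\tau$ in $A$. An element $n\pi$, with $n\in N$ and $\pi\in S_4$, lies in $A_\sigma$ exactly when $\sigma n\sigma^{-1}=n^{-1}$ and $\pi$ commutes with $\sigma$. The first condition says that the exponents of $n$ alternate in sign along the cycles of $\sigma$. So we read off:
\begin{center}
\begin{tabular}{|c|c|}
\hline
$\sigma$ & $A_\sigma$ \\ \hline
$1$ & $S_4$ \\ \hline
$(01)$ & $\langle[1,2,0,0]\rangle\rtimes\langle(01),(23)\rangle$, a subgroup of $A_{(01)(23)}$ \\ \hline
$(01)(23)$ & the first group in \eqref{eq:subgroups}, of class $3\sC_1$ \\ \hline
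$(0123)$ & the second group in \eqref{eq:subgroups}, of class $3\sC_2$ \\ \hline
\end{tabular}
\end{center}

\begin{lem}
\label{lem:sylow}
Suppose that $\overline X$ is the Fermat surface and $\omega\notin k$. Then $\Aut(X)$ is conjugate in $A$ to a subgroup of one of these four groups.
\end{lem}
\begin{proof}
Choose $P\in\PGL_4(\bar k)$ carrying the Fermat surface to $\overline X$, and put $G=P^{-1}\Aut(X)P\subset A$. Choose $\gamma\in\Gal(\bar k/k)$ with $\gamma(\omega)=\omega^2$. Both surfaces are defined over $k$, so $a=P^{-1}\gamma(P)$ lies in $A$. For $g\in G$, the element $PgP^{-1}$ is fixed by $\gamma$, which means that $a\,\gamma(g)\,a^{-1}=g$. In other words, $G$ commutes with $a\tau\in\widehat A$.

Some odd power $b$ of $a\tau$ has $2$-power order. It still lies in the coset $A\tau$ and commutes with $G$. The complement $S_4\times\langle\tau\rangle$ to $N$ has odd index in $\widehat A$. By Sylow's theorem, an element of $N$ therefore conjugates $b$ to $\sigma\tau$, where $\sigma\in S_4$ has $2$-power order. After a further conjugation in $S_4$, the permutation $\sigma$ is one of the four listed.
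\end{proof}

\begin{prop}
\label{prop:fermat}
If $\overline X$ is the Fermat surface, then $\Aut(X)\le T$ for some admissible $T$.
\end{prop}
\begin{proof}
If $\omega\in k$, take $T=3\sC$. Otherwise we may assume that $G=\Aut(X)$ lies in one of the four groups $A_\sigma$. For the first three, $G\le5\sA$ or $G\le3\sC_1$. So let $G\subset\langle r,s\rangle$, where $r=[1,2,1,2]$ and $s=(0123)$. A proper subgroup of $\langle r,s\rangle$ either is a $2$-group, to which (P1) applies, or lies in $\langle r,s^2\rangle\subset A_{(01)(23)}$.

It remains to show that $3\sC_2$ is admissible when $G=\langle r,s\rangle$. As $\det r=1$ and $\det s=-1$, Lemma~\ref{lem:lift} lets us change basis so that $r$ and $s$ have entries in $k$. Put $J=r-r^{-1}$. The eigenvalues of $r$ are $\omega^{\pm1}$ and $srs^{-1}=r^{-1}$, so
\[
J^2=-3,\qquad sJ=-Js.
\]
Both $s$ and $J$ preserve the plane $\ker(s^2+1)\subset k^4$. On this plane $s$ is not a scalar, since it anticommutes with the invertible map $J$. In a basis $w,sw$ of the plane, the relation $sJ=-Js$ gives
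\[
s=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
J=\begin{pmatrix}x&y\\y&-x\end{pmatrix}
\qquad\text{with } x,y\in k.
\]
Now $J^2=-3$ reads $x^2+y^2=-3$. (This is the classical splitting of the quaternion algebra $(-1,-3)$ attached to $\Dic_{12}$.)
\end{proof}

We next verify Smith's two surfaces by writing them as sums of four cubes. Put
\[
u=x_0+\omega x_1,\quad v=x_0+\omega^2x_1,\quad p=x_2+\omega x_3,\quad q=x_2+\omega^2x_3 .
\]

\begin{example}[$3\sC_1$]
\label{ex:3C1}
The surface
\begin{equation}
\label{eq:3C1}
2(x_0^3+x_1^3+x_2^3+x_3^3)-3(x_0^2x_1+x_0x_1^2+x_2^2x_3+x_2x_3^2)=0
\end{equation}
is $u^3+v^3+p^3+q^3=0$, so it is smooth. The matrix $L$ of the substitution $x\mapsto(u,v,p,q)$ satisfies $\tau(L)=\sigma L$ with $\sigma=(01)(23)$. Every $g\in A_\sigma$ satisfies $\sigma\,\tau(g)\,\sigma=g$, so $L^{-1}gL$ is fixed by $\tau$. Thus $3\sC_1$ acts on \eqref{eq:3C1} by matrices over $\Q$.
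\end{example}

\begin{example}[$3\sC_2$]
\label{ex:3C2}
Let $\alpha,\beta\in k$ satisfy $\alpha^2+\beta^2=-3$. Exchanging them if necessary, we take $\beta\ne0$, as is implicit in \cite[Example 3.8]{Smi24}. Consider the surface
\begin{multline}
\label{eq:3C2}
8(x_0^3+x_1^3)-12(x_0^2x_1+x_0x_1^2)+(\alpha-1)(x_0x_2^2+x_1x_3^2)\\
-(\alpha+1)(x_1x_2^2+2x_0x_2x_3)+2(x_0x_3^2+2x_1x_2x_3)=0.
\end{multline}
Put $\delta=\omega-\omega^2$, so that $\delta^2=-3$, and let $c,c'=\frac{\alpha-1}2\pm\frac{\alpha+3}6\,\delta$. Then
\[
c+c'=\alpha-1,\quad c\omega+c'\omega^2=-(\alpha+1),\quad c\omega^2+c'\omega=2,\quad cc'=(\beta/\delta)^2\neq0 .
\]
By the first three identities, the form in \eqref{eq:3C2} is $4u^3+4v^3+c\,up^2+c'vq^2$. By the fourth, $\lambda=\beta/(\delta c)$ and $\lambda'=-\beta/(\delta c')$ satisfy $c\lambda^2=c'$ and $\lambda\lambda'=-1$. Choose $\mu\in\bar k$ with $12\mu^2=c$. In the coordinates
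\[
(y_0,y_1,y_2,y_3)=(u+\mu p,\ v+\mu\lambda q,\ u-\mu p,\ v-\mu\lambda q)
\]
the form is $2\sum y_j^3$, so the surface is smooth. The two maps
\[
(u,v,p,q)\mapsto(\omega u,\omega^2v,\omega p,\omega^2q),\qquad
(u,v,p,q)\mapsto(v,u,\lambda q,\lambda'p)
\]
become $[1,2,1,2]$ and $y\mapsto(y_1,y_2,y_3,y_0)$, so they generate $3\sC_2$. In the coordinates $x_j$ they are defined over $k(\omega)$. If $\omega\notin k$, the conjugation of $k(\omega)/k$ exchanges $u$ with $v$, $p$ with $q$, and $\lambda$ with $\lambda'$, so it fixes both maps. Hence they are defined over $k$.
\end{example}

\subsection{Proof of Theorem \ref{thm:main}}
To see that the conditions on $k$ are necessary, we must know how the seven classes are nested.

\begin{lem}
\label{lem:inclusions}
The only inclusions between different groups of the table are $4\sA\le8\sA$, $\ 4\sA\le12\sA$, $\ 3\sC_1\le3\sC$ and $3\sC_2\le3\sC$.
\end{lem}
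\begin{proof}
These four inclusions hold by definition and (P3). All seven groups contain a cyclic subgroup of order $4$. In $4\sA$, $8\sA$ and $12\sA$, every such subgroup has the class of $\langle d^2\rangle$, by (P3). In the other four groups it has the class of $\langle(0123)\rangle$, by Lemma~\ref{lem:pencil} and Sylow's theorem in $S_5$ and $A$.

These two classes differ. The involution $d^4$ fixes a smooth plane cubic and a point of \eqref{eq:8A}, while $(02)(13)$ fixes a line and three points of \eqref{eq:fermat}. By the Lefschetz formula, their traces on the Picard lattice are $-1$ and $3$. So there is no inclusion between the two families.

Within the families the orders are $4,8,108$ and $120,648,72,12$. Divisibility leaves only $3\sC_2\le5\sA$ and $3\sC_2\le3\sC_1$ to be excluded. In $3\sC_2$, the square of an element of order $4$ commutes with an element of order $3$. In $S_5$, such a square is a double transposition, whose centralizer has order $8$. In $3\sC_1$, it is conjugate to $(01)(23)$, which inverts the normal Sylow $3$-subgroup.
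\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Every admissible group acts over $k$ on the surface in its row. For $3\sC_1$ and $3\sC_2$ this is Examples~\ref{ex:3C1} and~\ref{ex:3C2}. For $5\sA$, $3\sC$, $12\sA$, $8\sA$ and $4\sA$, the equations and matrices of Section~\ref{sec:geometric} are defined over $\Q$, $\Q(\omega)$, $\Q(\epsilon_{12})$, $\Q(\epsilon)$ and $\Q(i)$ respectively. Together with Propositions~\ref{prop:nonfermat} and~\ref{prop:fermat}, this shows that $\mathcal{P}_{3,k}$ consists exactly of the subgroups of admissible groups. In particular, its maximal elements occur in the table.

Suppose that a group $T$ of the table belongs to $\mathcal{P}_{3,k}$. Then $T\le T'$ for some admissible $T'$. In each inclusion of Lemma~\ref{lem:inclusions}, the condition for the larger group implies the condition for the smaller; for $3\sC_2\le3\sC$, use $(\omega-\omega^2)^2+0^2=-3$. Hence $T$ is admissible.

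Finally, $T$ is maximal in $\mathcal{P}_{3,k}$ when it is admissible and no larger group of the table is. By Lemma~\ref{lem:inclusions}, this holds for $5\sA$, $3\sC$, $12\sA$ and $8\sA$ over $\overline{\Q}$, and for $3\sC_1$ over $\Q$. It holds for $4\sA$ and $3\sC_2$ over $\Q(i)$, which contains neither $\omega$ nor $\epsilon$, and in which $(2i)^2+1^2=-3$.
\end{proof}

\end{document}
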